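\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\etal}{\textit{et al}.}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{Approximate subtrajectory clustering in near-linear time\\ under the Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subtrajectory clustering models the search for a recurring movement pattern. It asks for $m$ disjoint portions of a trajectory, one of length at least $\ell$ and the others within Fr\'echet distance $d$ of it. Gudmundsson and Wong (2022) proved conditionally tight bounds for exact algorithms, quadratic in the discrete case and cubic in the continuous case. Near-linear approximation schemes were known only for restricted classes of trajectories.

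We approximate the discrete problem in near-linear time on arbitrary trajectories in fixed dimension. For every fixed $\eps>0$, a deterministic $O(n^{1+\eps})$ time algorithm finds $m$ subtrajectories with length $\Omega(\ell)$ and distance $d\cdot\mathrm{polylog}\,n$ whenever a solution for $(m,\ell,d)$ exists. This extends to the continuous case for densely sampled trajectories. It also gives a near-linear time polylogarithmic approximation for the closest pair among curves of unbounded complexity. Both follow from a structure theorem: the subtrajectories of any trajectory can be grouped into Fr\'echet clusters of near-linear total description size, so that every subtrajectory is a concatenation of constantly many clustered pieces.
\end{abstract}

\section{Introduction}

A long recording of a moving object tends to repeat itself. A commuter drives the same road each morning, and a bird returns along the same coast each year. The repetitions are never exact, they are travelled at different speeds, and nothing in the data marks where they begin or end. Finding them is a basic step in applications such as sports analysis~\cite{GWo14} and map construction~\cite{BBG20}.

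Buchin~\etal~\cite{BBGLL11} formalised this task as the subtrajectory clustering (SC) problem. The input is a trajectory with $n$ vertices. The goal is to find a reference subtrajectory of length at least $\ell$, together with $m-1$ further subtrajectories within Fr\'echet distance $d$ of it, all of them disjoint. Gudmundsson and Wong~\cite{GW22} solved SC in $O(n^2\log n)$ time under the discrete Fr\'echet distance and in $O(n^3\log^2 n)$ time under the continuous one. Their reductions from orthogonal vectors problems indicate that neither exponent can be lowered.

On large inputs one must therefore approximate. Gudmundsson, Huang, van Renssen and Wong~\cite{GHRW23} gave a near-linear time approximation scheme for $c$-packed trajectories. However, repetition is what makes packedness large: a trajectory that follows one road $m$ times is not $o(m)$-packed. For arbitrary trajectories we know of no earlier strongly subquadratic algorithm with a subpolynomial distance factor, even for $m=2$.

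We give a near-linear one. Under the discrete Fr\'echet distance it runs in $O(n^{1+\eps})$ time, keeps the cluster size $m$ exactly, loses a constant factor in the length, and loses a polylogarithmic factor in the distance (Theorem~\ref{thm:main}). Some loss in the distance is necessary: under the Orthogonal Vectors Hypothesis, a factor below $3$ requires essentially quadratic time even if the length is relaxed (Section~\ref{sec:pair}). We do not know whether the loss in length can be avoided, or whether the distance factor can be made constant. Our exponent of $\log n$ grows quickly as $\eps$ shrinks, so the result is a theoretical one.

Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:overview} states the main theorems and the ideas behind them. Section~\ref{sec:cluster} clusters subtrajectories at a single scale. Section~\ref{sec:dict} combines the scales into the structure theorem. Section~\ref{sec:sc} applies it to SC and to closest pairs.

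\subsection{Related work}

For two given curves, Bringmann~\cite{Bri14} proved a conditional quadratic lower bound, which Buchin, Ophelders and Speckmann~\cite{BOS19} extended to all approximation factors below $3$. Cheng, Huang and Zhang~\cite{CHZ25} obtained the first constant factor in strongly subquadratic time. The factor was then lowered to $5+\eps$~\cite{LW26} and $3+\eps$~\cite{HO26}. Huang, Wang and Zhang~\cite{HWZ26} recently achieved a constant factor in $O(n^{1+\eps})$ time. These algorithms do not give a subquadratic algorithm for SC, because SC must also discover which of quadratically many pairs to compare.

That search is the subject of near neighbour data structures. For curves with $k$ vertices, the published structures with polynomial space and fast queries have approximation factor $O(k)$~\cite{DS17}. Those with much better factors need space exponential in a power of $k$~\cite{Ind02,FFK23,CH23}. In SC, $k$ may be polynomial in $n$. A different line of work covers a trajectory by few clusters~\cite{AFM18,HHO25,CD25}; we do not consider that objective.

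We build on several known ideas. The dichotomy between a sparse cut and a dense cluster, and the analysis of the resulting tree, come from Indyk's data structure for $\ell_\infty$~\cite{Ind01}; see~\cite{ANNRW18} for other spaces. The choice of a radius at which growth is slow is the ball growing of Awerbuch and Peleg~\cite{AP90}. Compact summaries of reachability in the free space diagram~\cite{AG95}, based on uncrossing paths, are standard and are central to~\cite{HWZ26}. Naming long substrings by the names of shorter ones goes back to Karp, Miller and Rosenberg~\cite{KMR72}. The proof of our main theorem is self-contained.

\section{Preliminaries}
\label{sec:prelim}

A trajectory $T$ is a sequence $v_1,\dots,v_n$ of points in $\mathbb R^c$, where $c$ is fixed. A \emph{subtrajectory} is an index interval $x=[i,k]$ with $i\le k$, regarded as the curve $v_i,\dots,v_k$. It has $|x|$ vertices, and its \emph{length} is the total Euclidean length of its edges. A \emph{coupling} of two curves is a sequence of vertex pairs that runs from their first vertices to their last vertices, advancing by one vertex on one or both curves at each step. The discrete Fr\'echet distance is the minimum, over all couplings, of the largest distance between paired vertices.

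\begin{problem}[SC]
An $(m,\ell,d)$-cluster consists of $m$ pairwise disjoint subtrajectories of $T$. One of them, the reference, has length at least $\ell$, and each of the others is within discrete Fr\'echet distance $d$ of the reference. Given $T$, $m$ and $\ell,d>0$, find an $(m,\ell,d)$-cluster.
\end{problem}

In~\cite{BBGLL11,GW22} consecutive members may share an endpoint. Doubling every vertex reduces that version to ours, apart from conventions for members that are single vertices.

We use a real RAM with the floor function. We scale so that $d=1$, and write $\dist$ for the discrete Fr\'echet distance under the $\ell_\infty$ norm. This change of norm costs a factor $\sqrt c$. Fix $0<\eps\le 1/5$ and put
\[
B=\lceil n^\eps\rceil,\qquad z=B^2,\qquad \Lambda=\lceil\log_2 n\rceil .
\]
We assume that $n$ exceeds a constant depending on $\eps$ and $c$. The notation $\tO$ hides powers of $\Lambda$ whose exponents may depend on $\eps$. In contrast, the exponent in $B^{O(1)}$ is always an absolute constant. All radii are non-negative integers of size $\tO(1)$.

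\paragraph{Concatenation and links.}
We write $[i,j]\cdot[j,k]=[i,k]$, so consecutive pieces share a vertex. The product of two sets of subtrajectories is the set of all such concatenations. Cutting and joining couplings gives the following fact.

\begin{fact}
\label{fact:split}
If $\dist(x_1\cdots x_h,\,y)\le r$, then $y=y_1\cdots y_h$ with $\dist(x_j,y_j)\le r$ for all $j$. Conversely, if $\dist(x_j,y_j)\le r$ for all $j$, then $\dist(x_1\cdots x_h,\,y_1\cdots y_h)\le r$.
\end{fact}

A \emph{$t$-link} is a subtrajectory within distance $t$ of some curve with two vertices. Let $\|x\|_t\ge1$ be the least number of $t$-links whose concatenation is $x$. This quantity does not increase when $t$ grows or when $x$ shrinks, and it is subadditive under concatenation. A single edge is a link. By Fact~\ref{fact:split},
\begin{equation}
\label{eq:lip}
\dist(x,y)\le r\quad\Longrightarrow\quad \|y\|_{t+r}\le\|x\|_t .
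\end{equation}

\paragraph{Planar sets.}
A set $A$ of subtrajectories is \emph{planar} if, whenever $i\le i'\le k\le k'$ and $[i,k'],[i',k]\in A$, also $[i,k],[i',k']\in A$. It is \emph{hereditary} if it contains all subtrajectories of its members. The \emph{table} of $A$ lists the vertices at which members end. It also lists the vertices $i$ at which members start, each with the first and last ends $\mathrm{lo}(i)$ and $\mathrm{hi}(i)$ of members starting at $i$. A table has at most $2n$ entries.

\begin{lemma}
\label{lem:planar}
Hereditary sets are planar. The intersection of a planar set with a hereditary set is planar, and so is the product of two planar sets. If $A$ is planar and $i$ is a listed start, then $[i,k]\in A$ if and only if $k$ is a listed end with $\mathrm{lo}(i)\le k\le \mathrm{hi}(i)$.
\end{lemma}

\begin{proof}
The claims about hereditary sets hold because $[i,k]$ and $[i',k']$ are contained in $[i,k']$. For a product, let $[i,k']$ be split at $j$ and let $[i',k]$ be split at $j'$. If $j\le j'$, apply planarity of the second factor to $[j,k']$ and $[j',k]$. Otherwise apply planarity of the first factor to $[i,j]$ and $[i',j']$. In both cases we obtain $[i,k]$ and $[i',k']$.

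For the last claim, let $[i',k]\in A$ with $\mathrm{lo}(i)\le k\le\mathrm{hi}(i)$. Apply planarity to $[i',k]$ together with $[i,\mathrm{hi}(i)]$ if $i'\ge i$, and together with $[i,\mathrm{lo}(i)]$ otherwise.
\end{proof}

\begin{definition}
A \emph{word} $W$ of \emph{range} $q$ is a chain $W^0\subseteq\dots\subseteq W^q$ of planar sets such that
\begin{equation}
\label{eq:word}
x\in W^t,\quad \dist(x,y)\le r,\quad t+r\le q\quad\Longrightarrow\quad y\in W^{t+r}.
\end{equation}
The index $t$ is the \emph{level}. The \emph{diameter} of $W$ is the largest distance between two members of $W^q$.

An \emph{$(N,p,q)$-dictionary} is a set of non-empty words of range $q$, given by their tables, with the following property. Every $x$ with $\|x\|_q\le N$ is a concatenation of at most $p$ pieces, each of which lies in $W^0$ for some word $W$ of the set. The \emph{size} of the dictionary is its total number of table entries, and its diameter is the largest diameter of its words.
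\end{definition}

\section{Technical Overview}
\label{sec:overview}

Our main result is the following.

\begin{theorem}
\label{thm:main}
For every fixed dimension and every fixed $\eps>0$ there is a deterministic $O(n^{1+\eps})$ time algorithm that either returns an $(m,\gamma\ell,\alpha d)$-cluster or correctly reports that no $(m,\ell,d)$-cluster exists. Here $\gamma=2^{-O(1/\eps)}$ and $\alpha=(\log n)^{(1/\eps)^{O(1/\eps)}}$.
\end{theorem}

It is a short consequence of the structure theorem below, whose case $i=\lceil1/\eps\rceil$ covers every subtrajectory of $T$.

\begin{theorem}
\label{thm:dict}
For every fixed $i\ge2$ and every $q\ge1$ with $q=\tO(1)$, a $(B^i,\,2^{i-1}-1,\,q)$-dictionary of size $\tO(B^5n)$ and diameter $q\cdot\Lambda^{(1/\eps)^{O(i)}}$ can be computed deterministically in $\tO(B^{O(1)}n)$ time.
\end{theorem}

The dictionary is built in rounds. Each round multiplies by $B$ the number of links that a word can span. Four ideas make a round efficient.

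\subsubsection*{Key Insight 1: Paying for error additively}

Replacing a curve by a nearby representative multiplies the error by a constant, which is affordable only a constant number of times. A round, however, needs $\Theta(\log B)$ stages of merging short pieces into longer ones. We never replace anything inside a round. We only ask whether the true trajectory belongs to a product of old words at some level. By~\eqref{eq:word}, moving to a neighbour adds to the level, so the stages together cost a polylogarithmic factor.

\subsubsection*{Key Insight 2: Counting phrases instead of subtrajectories}

A piece of $T$ with $k$ vertices may contain $k^2$ mutually distant subtrajectories. A dictionary that treated them separately would be far too large. We instead let a stored pattern account for all of its parts, which we call phrases. A new pattern is accepted only if, for half of the data, it replaces at least four phrases by one. The number of accepted patterns is then controlled by $B$ and does not depend on $k$.

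\subsubsection*{Key Insight 3: Determining a common pattern one bit at a time}

Two matching subtrajectories need not be cut into words at corresponding places, so each individual sequence of words may be rare. We start from the union of all sequences of a fixed length, which is common, and halve it repeatedly. After each halving we raise the level until the union is common again. If it stops growing, we have found a sparse cut and can recurse on both sides. Otherwise we end with a single common sequence.

\subsubsection*{Key Insight 4: Completing a word at the next radius}

The recursion finds only those occurrences of a pattern that lie in one branch, whereas~\eqref{eq:word} requires all of them. We therefore cluster at a constant number of increasing radii, and use each clustering to locate all occurrences of the patterns of the previous one. Every subtrajectory has a radius at which this step enlarges its cluster by a factor of at most $B$.

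\section{Clustering at one scale}
\label{sec:cluster}

Fix an integer $L\ge1$. We work in one of two modes. The \emph{soft} mode ignores short margins at the two ends of a subtrajectory. The \emph{exact} mode has $L=1$ and ignores nothing; it is used only in the first round.

\begin{definition}
Let $x=a\cdot y\cdot b$. In the soft mode, $y$ is \emph{$s$-deep} in $x$ if $\|a\|_s>sL$ and $\|b\|_s>sL$. It is \emph{$s$-wide} in $x$ if $\|a\|_s\le sL$ and $\|b\|_s\le sL$. We call $x$ \emph{$s$-long} if $\|x\|_s>sL$.

In the exact mode, every $y$ contained in $x$ is $s$-deep, only $y=x$ is $s$-wide, and every $x$ is $s$-long.

In both modes, $x$ and $\tilde x$ are \emph{$s$-similar} if they contain $s$-wide subtrajectories at distance at most $s$ from each other.
\end{definition}

Being deep or long is preserved when $s$ decreases. Being wide or similar is preserved when $s$ increases. Fix a radius $r\ge1$ and put
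\[
\Delta=r\Lambda^3,\qquad r^+=r\Lambda^5 .
\]
This section establishes the following theorem.

\begin{theorem}
\label{thm:cluster}
Let $\G$ be an $(L,p,r^+)$-dictionary of size $\tO(B^5n)$, where $p$ is a constant. Let $\X$ (the \emph{queries}) and $\Y$ (the \emph{items}) be families of subtrajectories such that each vertex lies in $O(z^2)$ of their members. Suppose that every query is $r^+$-long and that every item $x$ has $\|x\|_r\le7zL$.

In $\tO(B^{O(1)}n)$ time we can compute item weights $w(x)\ge|x|$, a family of sets $C\subseteq\Y$ called \emph{groups}, a word $U_C$ of range $r$ for each group, and $\tO(1)$ groups \emph{attached} to each query, such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item the groups have total weight $\tO(z^2n)$;
\item every item that is $r$-similar to a query $x$ lies in a group attached to $x$;
\item if $C$ is attached to $x$, then $U_C^0$ has a member that is $r$-deep and $r^+$-wide in $x$;
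\item the diameter of $U_C$ is at most that of $\G$. The word is stored implicitly. Given any subtrajectory $x$, the tables of the members of $U_C$ contained in $x$ can be computed in $\tO(B^{O(1)}|x|)$ time.
\end{enumerate}
\end{theorem}

\subsection{Margins}

\begin{lemma}
\label{lem:transfer}
Let $x$ and $\tilde x$ be $\rho$-similar, and let $y$ be $s$-deep in $x$, where $s\ge\rho$. Then some $\tilde y$ with $\dist(y,\tilde y)\le\rho$ is $(s-\rho)$-deep in $\tilde x$. If $y$ is also $s'$-wide in $x$, then $\tilde y$ is $(s'+\rho)$-wide in $\tilde x$.
\end{lemma}

\begin{proof}
In the exact mode this follows from Fact~\ref{fact:split}. In the soft mode, let $x=a_0\cdot x'\cdot b_0$ and $\tilde x=\tilde a_0\cdot\tilde x'\cdot\tilde b_0$ witness the similarity, and let $x=a\cdot y\cdot b$. Since $\|a\|_s>sL\ge\|a_0\|_s$, we can write $a=a_0\cdot a_1$, and likewise $b=b_1\cdot b_0$. Thus $x'=a_1\cdot y\cdot b_1$. Split $\tilde x'=\tilde a_1\cdot\tilde y\cdot\tilde b_1$ by Fact~\ref{fact:split}. By~\eqref{eq:lip},
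\[
\|\tilde a_0\cdot\tilde a_1\|_{s-\rho}\ \ge\ \|a_1\|_s\ \ge\ \|a\|_s-\|a_0\|_s\ >\ (s-\rho)L .
\]
If $y$ is $s'$-wide, then $\|\tilde a_0\cdot\tilde a_1\|_{s'+\rho}\le\rho L+\|a_1\|_{s'}\le(s'+\rho)L$. The other end is symmetric.
\end{proof}

\begin{lemma}
\label{lem:core}
Let $s\ge1$. If $x$ contains an $s$-deep subtrajectory, then it contains one that is both $s$-deep and $(s+1)$-wide. If $x$ is $(2s+2)$-long, then it contains an $s$-deep subtrajectory.
\end{lemma}

\begin{proof}
The exact mode is trivial. In the soft mode, take the shortest prefix $a$ and the shortest suffix $b$ with more than $sL$ links at radius $s$. Each has exactly $sL+1\le(s+1)L$ links. If $a$ ends no later than $b$ starts, the part between them is as required. Otherwise no subtrajectory is $s$-deep. In that case $\|x\|_s\le2(sL+1)$, so $x$ is not $(2s+2)$-long.
\end{proof}

We discard all items that contain no $2\Delta$-deep subtrajectory. This does not affect (ii): every query contains a $(2\Delta+r)$-deep subtrajectory by Lemma~\ref{lem:core}, so Lemma~\ref{lem:transfer} shows that no discarded item is $r$-similar to a query. For each remaining item we fix a \emph{core} that is $2\Delta$-deep and $(2\Delta+1)$-wide. Every part of the core is also $2\Delta$-deep.

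\subsection{Strings and phrases}

Let $t\le r^+$. A \emph{gap} at level $t$ is a subtrajectory $x$ with $\|x\|_t\le L$. A \emph{string} $V=W_1\cdots W_h$ is a non-empty sequence of words of $\G$, called its \emph{letters}. We define $V^t$ as the set of all $x_1\cdots x_h$ in which every $x_j$ lies in $W_j^t$ and is a gap at level $t$. By Fact~\ref{fact:split}, Lemma~\ref{lem:planar} and~\eqref{eq:lip}, the sets $V^t$ form a word of range $r^+$ whose diameter is at most that of $\G$.

Let $\D$ be a set of strings. A \emph{phrase} at level $t$ has the form $g\cdot g'$ or $g\cdot y\cdot g'$. Here $g$ and $g'$ are gaps at level $t$, and $y\in U^t$ for a contiguous substring $U$ of a string in $\D$. Let $\kappa_t(x)$ be the least number of phrases at level $t$ whose concatenation is $x$. It does not increase when $t$ or $\D$ grows.

\begin{lemma}
\label{lem:phrase}
\begin{enumerate}[label=(\alph*),noitemsep]
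\item The set of phrases at level $t$ is hereditary.
\item If $\dist(x,y)\le r$ and $t+r\le r^+$, then $\kappa_{t+r}(y)\le\kappa_t(x)$.
\item Suppose that $x$ contains some $y\in V^t$ with $\kappa_t(y)\ge4$. Then adding $V$ to $\D$ decreases $\kappa_t(x)$ by at least one.
\end{enumerate}
\end{lemma}

\begin{proof}
A phrase is a concatenation of gaps, of which the inner ones correspond to letters. A part of it consists of some of these gaps in full, preceded and followed by a partial one. Parts of gaps are gaps, which proves (a). Part (b) follows from Fact~\ref{fact:split}, \eqref{eq:lip} and~\eqref{eq:word}.

For (c), write $x=a\cdot y\cdot b$ and cut an optimal decomposition of $x$ at the two ends of $y$. By (a), $\kappa_t(a)+\kappa_t(y)+\kappa_t(b)\le\kappa_t(x)+2$. Once $V$ is added, $y$ is a single phrase. The new value is therefore at most $\kappa_t(a)+1+\kappa_t(b)\le\kappa_t(x)-1$.
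\end{proof}

A \emph{template} $\Phi=(\Phi_1,\dots,\Phi_H)$ is a sequence of $H=6(2p+1)$ sets of strings. Let $\Phi^t$ be the union of the sets $(V_1\cdots V_H)^t$ over all choices $V_j\in\Phi_j$. A template of singletons is identified with a string.

The \emph{full template} of $\D$ consists of six runs of $2p+1$ positions. Every position contains all one-letter strings. The middle position of each run contains, in addition, all contiguous substrings of the strings in $\D$.

\begin{lemma}
\label{lem:full}
If $\Phi$ is the full template of $\D$ and $\kappa_t(y)\le6$, then $y\in\Phi^t$.
\end{lemma}

\begin{proof}
A gap $g$ has $\|g\|_{r^+}\le L$, so it consists of at most $p$ pieces that lie in words of $\G$ at level $0$. Each piece is itself a gap, and so belongs to a one-letter string at level $t$. In particular this holds for single vertices. Assign one run to each phrase of $y$, and fill all unused positions with single vertices.
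\end{proof}

\subsection{Tests and cuts}

A \emph{test} assigns a set $F(\Phi,s)$ of subtrajectories to each template $\Phi$ and each $0\le s\le\Delta+r$. We use two kinds of test, both with a base level $t\le r^+-2\Delta$.
\begin{itemize}
\item In the \emph{merging test}, $x\in F(\Phi,s)$ if some $y\in\Phi^{t+s}$ is $(2\Delta-s)$-deep in $x$ and has $\kappa_{t+2\Delta-s}(y)\ge4$. This test depends on $\D$.
\item In the \emph{final test}, $x\in F(\Phi,s)$ if some $y\in\Phi^{t+s}$ is $(2\Delta-s)$-deep and $(2\Delta+1+s)$-wide in $x$.
\end{itemize}
Both sets grow with $s$. By Lemma~\ref{lem:transfer}, property~\eqref{eq:word} and Lemma~\ref{lem:phrase}(b), both tests satisfy, for $s\le\Delta$,
\begin{equation}
\label{eq:test}
x\in F(\Phi,s)\ \text{ and }\ \tilde x\text{ is $r$-similar to }x\quad\Longrightarrow\quad\tilde x\in F(\Phi,s+r).
\end{equation}
Moreover, splitting one set $\Phi_j$ into two parts yields two templates $\Phi'$ and $\Phi''$ with $F(\Phi,s)=F(\Phi',s)\cup F(\Phi'',s)$.

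Let $I(x)$ be the number of table entries of $\G$ located at vertices of $x$. Let $\lambda=\tO(B^5)$ be the size of $\G$ divided by $n$, rounded up. We use the weights
\[
w(x)=|x|+I(x)/\lambda .
\]
Each vertex lies in $O(z^2)$ queries and items, so their total weight is $O(z^2n)$.

\begin{lemma}
\label{lem:eval}
Suppose that $\D$, and the strings of $\Phi$ with more than one letter, have $B^{O(1)}$ letters in total. Then $x\in F(\Phi,s)$ can be decided in $\tO(B^{O(1)}w(x))$ time. Property (iv) of Theorem~\ref{thm:cluster} holds for the word of any string with $B^{O(1)}$ letters.
\end{lemma}

\begin{proof}
A subtrajectory is a $t$-link if and only if its vertices form at most two consecutive runs, each fitting in a cube of side $2t$. Sliding bounding boxes therefore give the furthest end of a link from every vertex of $x$. Repeated doubling then gives the furthest end of any prescribed number of links, in $\tO(|x|)$ time. This determines all gaps. It also turns the conditions ``deep'' and ``wide'' into one interval of admissible starts and one interval of admissible ends for $y$.

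Now suppose that values $f(k)$ are given at the vertices of $x$, and that for every $i$ we want the maximum of $f(k)$ over the members $[i,k]$ of a given set. For a one-letter string, Lemma~\ref{lem:planar} says that the relevant $k$ are the listed ends in $[\mathrm{lo}(i),\mathrm{hi}(i)]$ for which $[i,k]$ is a gap. This is one range maximum query per table entry. Thus one letter takes $\tO(|x|)$ time, and any union of one-letter strings takes $\tO(|x|+I(x))$ time. A longer string is processed letter by letter from right to left.

Processing $\Phi_H,\dots,\Phi_1$ in this way gives, for each start, the furthest admissible end of a member of $\Phi^{t+s}$. Processing gaps and the substrings of $\D$ gives the furthest end of a phrase. By Lemma~\ref{lem:phrase}(a), $y$ needs at least four phrases if and only if it extends beyond three greedily chosen ones. This decides both tests. The same computation, run for minima, for maxima and in the reverse direction, yields the tables of a string inside $x$.
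\end{proof}

Consider a non-empty set of items, and let $\mu(F)$ be the fraction of its weight that lies in $F$. Put $K=\lceil\log_2(7z)\rceil$ and $\eta=1/(4K)$. A \emph{cut} consists of a test, a template $\Phi$ and a value $s\le\Delta-2r$ such that
\[
\mu(F(\Phi,s))\ge\eta\qquad\text{and}\qquad\mu(F(\Phi,s+2r))\le\min\bigl\{\tfrac12,\ (1+1/\Lambda)\,\mu(F(\Phi,s))\bigr\}.
\]

\begin{lemma}[Descent]
\label{lem:descent}
Suppose that $\mu(F(\Phi,0))\ge\eta$ and that every $\Phi_j$ has $n^{O(1)}$ elements. With $\tO(1)$ evaluations of $\mu(F(\cdot,\cdot))$ we can find either a cut, or a string $V=V_1\cdots V_H$ with $V_j\in\Phi_j$ and a value $s\le\Delta$ such that $\mu(F(V,s))>1/2$.
\end{lemma}

\begin{proof}
Start with $s=0$ and alternate two operations, maintaining $\mu(F(\Phi,s))\ge\eta$.

\emph{Expand.} While $\mu(F(\Phi,s))\le1/2$, check whether $\Phi$ and $s$ form a cut. If they do, stop. If not, increase $s$ by $2r$. Each increase either lifts the measure above $1/2$ or multiplies it by more than $1+1/\Lambda$. Hence an expansion makes $O(\Lambda\log\Lambda)$ increases.

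\emph{Halve.} If all sets $\Phi_j$ are singletons, stop. Otherwise split one of the larger sets into halves and keep the half with the larger measure. That measure is at least $1/4\ge\eta$.

There are $O(H\Lambda)=O(\Lambda)$ halvings. So $s=O(r\Lambda^2\log\Lambda)\le\Delta-2r$ throughout.
\end{proof}

\subsection{Finding a cut or a group}

We process a set of items in $K$ stages, followed by a final step. We stop as soon as any descent returns a cut. Initially $\D=\emptyset$. For $0\le j\le K$ let $t_j=r+2j\Delta$, and note that $t_K+2\Delta=O(r\Lambda^4)\le r^+$.

In stage $j<K$, let $\Phi$ be the full template of $\D$ at the start of the stage. This template stays fixed during the stage. Let $F$ be the merging test with base level $t_j$ and the current set $\D$. While $\mu(F(\Phi,0))\ge\eta$, we run the descent and add the resulting string to $\D$.

\begin{lemma}
\label{lem:few}
Each stage adds at most $14z$ strings. Every string has $O(z^3)$ letters.
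\end{lemma}

\begin{proof}
Consider the weighted average of $\kappa_{t_j+\Delta}(x)$ over the items. It is at most $7z$, because $\|x\|_r\le7zL$. When the descent returns $V$ and $s\le\Delta$, items of more than half the weight contain some $y\in V^{t_j+s}\subseteq V^{t_j+\Delta}$ with
\[
\kappa_{t_j+\Delta}(y)\ge\kappa_{t_j+2\Delta-s}(y)\ge4 .
\]
By Lemma~\ref{lem:phrase}(c), adding $V$ lowers the average by more than $1/2$. This proves the first claim.

If strings have at most $h\ge1$ letters before a stage, they have at most $6h+12p$ letters after it. The second claim follows since $6^K=O(z^3)$.
\end{proof}

\begin{lemma}
\label{lem:six}
After the $K$ stages, items of at least $3/4$ of the weight have a core $y$ with $\kappa_{t_K}(y)\le6$.
\end{lemma}

\begin{proof}
Call an item \emph{bad} if, at the end of some stage, it lies in the set $F(\Phi,0)$ of that stage. Bad items have measure less than $K\eta=1/4$.

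Take any other item. Let $k_j$ be the value of $\kappa_{t_j}$ on its core after $j$ stages, so that $k_0\le7z$. Divide the $k_j$ phrases into $\lceil k_j/6\rceil$ consecutive portions of at most six phrases. Each portion is $2\Delta$-deep, and by Lemma~\ref{lem:full} it lies in $\Phi^{t_j}$, where $\Phi$ is the template of stage $j$. Since the item is not bad, each portion needs at most three phrases at level $t_j+2\Delta=t_{j+1}$ when the stage ends. Therefore $k_{j+1}\le3\lceil k_j/6\rceil\le(k_j+5)/2$, which gives $k_K\le5+7z/2^K\le6$.
\end{proof}

In the final step, let $\Phi$ be the full template of $\D$, and let $F$ be the final test with base level $t_K$. Lemmas~\ref{lem:full} and~\ref{lem:six} give $\mu(F(\Phi,0))\ge3/4$, so we may run the descent. Unless it finds a cut, it returns a string $V$, again with $O(z^3)$ letters, and a value $s\le\Delta$. The items in $F(V,s)$ form a group $C$ that holds more than half of the weight. Its word is
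\[
U_C^t=V^{t_K+\Delta+r+t}\qquad(0\le t\le r).
\]
By Lemmas~\ref{lem:eval} and~\ref{lem:few}, the whole procedure takes $\tO(B^{O(1)})$ time per unit of weight.

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
We build a tree whose nodes hold sets of items. The root holds all items that were not discarded, and empty nodes are leaves. At every other node we find a cut or a group.
\begin{itemize}
\item A cut has two children. The first holds the node's items that lie in $F(\Phi,s+2r)$, and the second holds those outside $F(\Phi,s)$. A query moves to the first child if it lies in $F(\Phi,s+r)$, and to the second child otherwise.
\item A group $C$ has one child, which holds the node's items outside $C$. A query always moves to this child. It is attached to $C$ if it lies in $F(V,s+r)$.
\end{itemize}
Similarity is symmetric. So by~\eqref{eq:test}, an item that is $r$-similar to a query follows the query down the tree until it enters a group, and that group is attached to the query. This proves (ii). Property (iii) follows from the definition of the final test, since $2\Delta-s-r\ge r$ and $2\Delta+1+s+r\le r^+$. Property (iv) follows from the definition of strings and Lemma~\ref{lem:eval}.

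Every child has at most a $1-\eta$ fraction of its parent's weight. The depth is therefore $\tO(1)$, which bounds the number of groups attached to a query. At a cut, let $\mu_0=\mu(F(\Phi,s))$ and $\mu_2=\mu(F(\Phi,s+2r))$. Then
\[
\mu_2^{1+2/\Lambda}+(1-\mu_0)^{1+2/\Lambda}\ \le\ 4^{-1/\Lambda}(1+1/\Lambda)\,\mu_0+1-\mu_0\ \le\ 1 .
\]
Hence the sum of the $(1+2/\Lambda)$-th powers of the node weights does not increase from one depth to the next. Non-empty nodes have weight at least one, so each depth has total weight $O(z^2n)^{1+2/\Lambda}=O(z^2n)$. This proves (i) and bounds the construction time. Routing the queries costs $\tO(1)$ tests each, and their total weight is $O(z^2n)$.
\end{proof}

\section{Building the dictionary}
\label{sec:dict}

This section establishes Theorem~\ref{thm:dict}. We first treat single links, then construct the queries and items, and finally describe one round.

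\subsection{Single links}

\begin{lemma}
\label{lem:base}
For $q\ge1$, a $(1,1,q)$-dictionary of size $\tO(n)$ and diameter at most $6q$ can be computed in $\tO(n)$ time.
\end{lemma}

\begin{proof}
For points $g,g'$ of the grid $q\mathbb Z^c$, let $W^t$ consist of the subtrajectories within distance $2q+t$ of the curve $(g,g')$. Every $q$-link lies in some $W^0$. The triangle inequality gives~\eqref{eq:word} and the diameter bound. The set $W^t$ is the product of three hereditary sets: the subtrajectories inside the ball of radius $2q+t$ around $g$, those with at most one edge, and those inside the corresponding ball around $g'$. It is therefore planar.

Suppose that a member of $W^t$ starts at $i$. Then $g$ is within $3q$ of $v_i$. Moreover, $g'$ is within $6q$ of $g$, or within $3q$ of the first vertex after $i$ that lies outside the ball around $g$. So each vertex is a start for $O(1)$ words at each level, and symmetrically an end for $O(1)$ words. The tables are found by scanning the maximal runs of vertices inside each ball.
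\end{proof}

\subsection{Hulls}

\begin{lemma}
\label{lem:hull}
For integers $\rho,k\ge1$ we can compute, in $\tO(k^2n)$ time, a family $\mathcal H(\rho,k)$ of subtrajectories with the following properties. Each vertex lies in $O(k^2)$ members, and each member has at most $(2k+1)L$ links at radius $\rho$. Every $x$ with $\|x\|_\rho\le kL$ is contained in a member $x^+$, its \emph{hull}. In the soft mode $x$ is $\rho$-wide in $x^+$, and in the exact mode $\dist(x,x^+)\le2\rho$.
\end{lemma}

\begin{proof}
In the soft mode, write $T$ greedily as a concatenation of maximal blocks with at most $L$ links at radius $\rho$. In the exact mode, partition the vertices greedily into maximal blocks that fit in a ball of radius $\rho$. Let the family consist of all unions of at most $2k+1$ consecutive blocks, and let $x^+$ be a smallest union of blocks containing $x$.

In the soft mode, $x$ consists of at most $k$ pieces with at most $L$ links each. By maximality of the blocks, it lies within $k+1$ of them. Each margin of $x$ in $x^+$ lies in one block.

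In the exact mode, $x$ is covered by $2k$ intervals that each fit in a ball. Each interval contains the first vertex of at most one block, so $x$ meets at most $2k+1$ blocks. The additional vertices of $x^+$ are within $2\rho$ of the adjacent endpoint of $x$.
\end{proof}

In both modes, $x$ and $x^+$ are $2\rho$-similar.

\subsection{One round}

Let $q\ge1$ be the desired range. The first round uses the exact mode, and its \emph{old} dictionaries are those of Lemma~\ref{lem:base}. A later round uses the soft mode and assumes that an old $(BL,p,q')$-dictionary of size $\tO(B^5n)$ is available for every $q'=\tO(1)$. We construct a $(zL,p',q)$-dictionary, where $p'=1$ in the exact mode and $p'=2p+1$ in the soft mode.

Let $J=\lceil2/\eps\rceil$ and $\rho_0=q$. For $j=0,\dots,J$ in turn, put $r_j=3\rho_j$ and $r_j^+=r_j\Lambda^5$. Compute an old dictionary $\G_j$ of range $r_j^+$, let $D_j$ be an integer bound on its diameter, and set
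\[
\rho_{j+1}=r_j^++D_j .
\]
All these numbers are $\tO(1)$, so $r_J^+\le B$.

The queries are the $r_J^+$-long members of $\mathcal H(q,z)$. Each has at most $3zL$ links at radius $q$, and is $r_j^+$-long for every $j$. At each \emph{scale} $j=0,\dots,J$ we apply Theorem~\ref{thm:cluster} to these queries, with radius $r_j$, dictionary $\G_j$ and items $\mathcal H(\rho_j,3z)$.

A query $x$ is $r_j$-similar to its hull at scale $j$, so it has at least one attached group at that scale. Let $w_j(x)$ be the weight of the heaviest such group. We have $1\le w_j(x)\le n^2\le B^J$. Hence there is a scale $j<J$ with
\begin{equation}
\label{eq:growth}
w_{j+1}(x)\le B\cdot w_j(x).
\end{equation}
The query \emph{selects} its heaviest attached group at one such scale. For every selected group $C$, say at scale $j$, we define a new word of range $q$ by
\[
W_C^t=U_C^{2q+t}\qquad(0\le t\le q).
\]
This is possible since $3q\le r_j$. The new dictionary consists of these words and the words of $\G_J$, the latter restricted to levels at most $q$.

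\begin{lemma}
\label{lem:complete}
The tables of the new words have total size $\tO(B^5n)$ and can be computed in $\tO(B^{O(1)}n)$ time.
\end{lemma}

\begin{proof}
Let $C$ be a group at scale $j$, and fix one query $x$ that selected it. By Theorem~\ref{thm:cluster}(iii), some $y\in U_C^0$ is $r_j^+$-wide in $x$. Let $y'$ be any member of $W_C^q$, anywhere on $T$. Then $\dist(y,y')\le D_j$, so~\eqref{eq:lip} gives
\[
\|y'\|_{\rho_{j+1}}\le\|y\|_{r_j^+}\le\|x\|_q\le3zL .
\]
Thus $y'$ has a hull $h$ among the items at scale $j+1$.

We claim that $h$ is $r_{j+1}$-similar to $x$. In the soft mode, $y$ and $y'$ witness this. In the exact mode, $y=x$ and $\dist(x,h)\le D_j+2\rho_{j+1}\le r_{j+1}$.

By Theorem~\ref{thm:cluster}(ii), every member of $W_C^q$ is therefore contained in an item of one of the $\tO(1)$ groups attached to $x$ at scale $j+1$. By~\eqref{eq:growth}, these items have $\tO(B\cdot w(C))$ vertices in total. We compute the tables of $W_C$ inside each of them, using Theorem~\ref{thm:cluster}(iv). We then merge the results, taking the minimum of $\mathrm{lo}$ and the maximum of $\mathrm{hi}$ at each start. This gives the complete tables, with $\tO(B\cdot w(C))$ entries. By Theorem~\ref{thm:cluster}(i), the sum over all groups and scales is $\tO(Bz^2n)=\tO(B^5n)$.
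\end{proof}

\begin{lemma}
\label{lem:cover}
The new dictionary is a $(zL,p',q)$-dictionary.
\end{lemma}

\begin{proof}
Let $\|x\|_q\le zL$, and let $x^+$ be the hull of $x$ in $\mathcal H(q,z)$. If $x^+$ is not a query, then we are in the soft mode and $\|x\|_{r_J^+}\le r_J^+L\le BL$. In this case $\G_J$ covers $x$ with $p$ pieces.

Otherwise $x^+$ selected a group $C$ at some scale $j<J$. Some member of $U_C^0$ is $r_j$-deep and $r_j^+$-wide in $x^+$. Since $x^+$ and $x$ are $2q$-similar, Lemma~\ref{lem:transfer} gives $x=a\cdot y\cdot b$, where $y\in U_C^{2q}=W_C^0$ and $y$ is $(r_j^++2q)$-wide in $x$. In the exact mode this means $y=x$. In the soft mode, $r_j^++2q\le r_J^+\le B$, so $\G_J$ covers each of $a$ and $b$ with $p$ pieces.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:dict}]
The exact round gives the case $i=2$, with one piece. The case $i+1$ follows from the case $i$ by a soft round with $L=B^{i-1}$. The number of pieces becomes $2(2^{i-1}-1)+1=2^i-1$.

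A round makes $J+1$ recursive calls, so the total number of calls is constant. The bound of Lemma~\ref{lem:complete} does not depend on the size of the old dictionaries, so sizes add over the rounds and remain $\tO(B^5n)$. Each call takes $\tO(B^{O(1)}n)$ time.

Suppose that the old dictionaries of range $q'$ have diameter $O(q'\Lambda^{e})$. Then $\rho_{j+1}=O(\rho_j\Lambda^{e+5})$, and the new dictionary has diameter $O(q\Lambda^{(J+1)(e+5)})$. Starting from $e=0$, the exponent after $i-1$ rounds is $(1/\eps)^{O(i)}$.
\end{proof}

\section{Subtrajectory clustering}
\label{sec:sc}

\subsection{The discrete Fr\'echet distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:dict} with $q=1$ and $i=\lceil1/\eps\rceil$. Every subtrajectory is then a concatenation of at most $p=2^{i-1}-1$ pieces from words at level $0$. Put $\gamma=1/p$.

We process each word $W$ separately, using the table of $W^1$. Every member of $W^1$ contains one of the intervals $[s,\mathrm{lo}(s)]$, where $s$ is a listed start. Run greedy interval scheduling on these intervals, once from the left and once from the right. For any position, a binary search in the two results gives the maximum number of disjoint members that end before it, and the maximum number that start after it.

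For each listed start $s$, find by binary search the first $u$ such that $[s,u]\in W^1$ and $[s,u]$ has length at least $\gamma\ell$. If at least $m-1$ disjoint members lie before $s$ or after $u$, return $m-1$ of them, with $[s,u]$ as the reference. Any two members of $W^1$ are within the diameter of the dictionary, so this is an $(m,\gamma\ell,\alpha d)$-cluster. If no word succeeds, report that no $(m,\ell,d)$-cluster exists.

Suppose that an $(m,\ell,d)$-cluster does exist. One of the at most $p$ pieces of its reference, say $[s,u']\in W^0$, has length at least $\gamma\ell$. By Fact~\ref{fact:split}, each of the other $m-1$ subtrajectories contains a part within distance $d=1$ of this piece. By~\eqref{eq:word} these parts belong to $W^1$. They are disjoint from one another and from $[s,u']$. For the start $s$ the algorithm chooses some $u\le u'$, so it succeeds.

This step takes time near-linear in the size of the dictionary. The total time is $\tO(B^{O(1)}n)=n^{1+O(\eps)}$, and dividing $\eps$ by an absolute constant proves the theorem.
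\end{proof}

\subsection{The continuous Fr\'echet distance}

In the continuous problem, subtrajectories may have arbitrary endpoints and may overlap in one point. The next bound is near-linear whenever the average edge length is $O(d)$. For much longer edges we obtain no improvement.

\begin{corollary}
Let $N=n+\mathrm{length}(T)/d$. Theorem~\ref{thm:main} holds for SC under the continuous Fr\'echet distance, with $N$ in place of $n$.
\end{corollary}

\begin{proof}
Subdivide $T$ into $O(N)$ edges of length at most $d$. We first look for a subtrajectory of length at least $\ell/2$ and $\ell_\infty$-diameter at most $10d$. If $\ell\le10d$, any subtrajectory of length $\ell$ will do, and if $T$ has none then there is no cluster. If $\ell>10d$, we check the subtrajectories between vertices with a sliding window. When one is found, we describe a cluster directly: its first half is the reference, and $m-1$ equal pieces of its second half are the other members.

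Suppose that none is found, and that a continuous cluster exists. Shrink each member with parameter interval $[\sigma,\tau]$ to the vertices with index in $[\sigma,\tau)$. The reference loses at most $2d\le\ell/2$ of its length, so its diameter exceeds $10d$. Every member then has diameter more than $8d$, and so the shrunken members are non-empty and disjoint.

Each member has moved by at most $d$. The discrete Fr\'echet distance is at least the continuous one, and exceeds it by at most the longest edge length~\cite{EM94}. Hence a discrete $(m,\ell/2,4d)$-cluster exists. We apply Theorem~\ref{thm:main}, whose output is also a continuous cluster.
\end{proof}

\subsection{Closest pairs and a lower bound}
\label{sec:pair}

\begin{corollary}
Let $P_1,\dots,P_N$ be curves with $n$ vertices in total, two of which are within discrete Fr\'echet distance $d$. For fixed $\eps>0$, two curves within distance $d\cdot\mathrm{polylog}\,n$ can be found in $O(n^{1+\eps})$ time.
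\end{corollary}

\begin{proof}
We adapt the reduction from the Fr\'echet distance to SC in~\cite{GW22}. Let $k=\lceil10/\gamma\rceil$, and let $\alpha$ be the factor of Theorem~\ref{thm:main} for trajectories with $O(kn)$ vertices. Choose $R\ge\alpha d$ so that every curve has length at most $R$ and lies within distance $R$ of the origin. Put $M=20kR$. For $0\le j\le k$, let $A_j$ be the point at $M+2jR$ on the first coordinate axis.

Let $T$ list, for $i=1,\dots,N$, the sequence $A_0,P_i,A_1,P_i,\dots,P_i,A_k$. Each \emph{excursion} $A_j,P_i,A_{j+1}$ has length between $M$ and $3M$, and each edge from $A_k$ to $A_0$ has length at most $M$.

Two curves within distance $d$ give a $(2,kM,d)$-cluster. So Theorem~\ref{thm:main} returns a cluster whose reference has length at least $10M$. The reference therefore contains an entire excursion $A_j,P_i,A_{j+1}$. The only vertices within distance $\alpha d$ of a point $A_j$ are its own copies. Hence the other member contains a matching excursion $A_j,P_{i'},A_{j+1}$, and $i'\ne i$ by disjointness. The curves $P_i$ and $P_{i'}$ are within distance $\alpha d$.
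\end{proof}

This reduction works for any factor $\alpha$ and any constant $\gamma>0$. With $N=2$ it turns an algorithm for SC into one that distinguishes discrete Fr\'echet distance at most $d$ from distance more than $\alpha d$. For constant $\alpha<3$, Buchin, Ophelders and Speckmann~\cite{BOS19} reduce the orthogonal vectors problem to this task. Under the Orthogonal Vectors Hypothesis, therefore, no strongly subquadratic algorithm achieves the guarantee of Theorem~\ref{thm:main} with a constant $\alpha<3$, however small the constant $\gamma$ is.

\end{document}
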